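\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\CSym}{CSym}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

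\title{An elementary proof of acyclicity for labelled Thompson groups and twisted Brin--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palmer and Wu proved that every labelled Thompson group and every twisted Brin--Thompson group is acyclic, by an argument resting on Li's work on the algebraic K-theory of ample groupoids. We prove both theorems using only textbook homology of groups. The main step is a short proof of the theorem of Szymik and Wahl that Thompson's group $\V$ is acyclic, in which the Stein--Farley complex is compared with a cube of subsets of an infinite set. Labels, extra dimensions and twists are then handled by a single criterion about cocycles. No homological stability theorem, group completion, K-theory or groupoid homology is needed.
\end{abstract}
\maketitle

\section*{Introduction}

A group $\Gamma$ is \emph{acyclic} if $H_n(\Gamma;\bZ)=0$ for all $n\geq 1$. For very large groups, such as the homeomorphism groups of Mather \cite{Mather} and the automorphism groups of de la Harpe and McDuff \cite{HM}, acyclicity comes from repeating an element infinitely often. Thompson's group $\V$ does not allow such repetitions, and its homology took much longer to determine.

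Brown \cite{Brown92} showed that the rational homology of $\V$ is trivial. The integral statement is due to Szymik and Wahl \cite{SW}, who combined a homological stability theorem with the computation of a K-theory spectrum. Later approaches are due to Li \cite{Li}, through ample groupoids, and to Kupers--Lemann--Malkiewich--Miller--Sroka \cite{KLMMS}, through scissors congruence; both also cover the Brin--Thompson groups. Delarue \cite{Delarue} recovered the stable homology by scanning. All of these identify the homology in question with that of an infinite loop space.

Palmer and Wu \cite{PW} used Li's results to obtain two further families of acyclic groups, with applications to embedding problems. The purpose of this note is to prove their two acyclicity theorems by elementary means. We assume no earlier acyclicity result, not even for $\V$.

\subsection*{Labelled Thompson groups.}

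Let $\cC=\{0,1\}^\bN$. For a group $G$, the \emph{labelled Thompson group} $\V(G)$ is the semi-direct product of $\V$ with the group of locally constant functions $\cC\to G$.

\begin{athm}[Palmer--Wu; Theorem \ref{thm:labelled}]
\label{athm:labelled}
The group $\V(G)$ is acyclic for every group $G$.
\end{athm}

It is known \cite{Thompson,WWZZ} that if $G$ is of type $F_n$, with $n\geq 1$, then $\V(G)$ is of type $F_n$, contains a quasi-isometrically embedded copy of $G$ and has no proper subgroup of finite index. Together with these facts, Theorem \ref{athm:labelled} gives the principal application of \cite{PW}, which extends results of \cite{BDH} and \cite{BDM} for $n=1$ and $n=2$.

\begin{cor}[Palmer--Wu]
For $n\geq 1$, each group of type $F_n$ is a quasi-isometrically embedded subgroup of some acyclic group of type $F_n$ without proper subgroups of finite index.
\end{cor}

\subsection*{Twisted Brin--Thompson groups.}

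Building on work of Brin \cite{Brin}, Belk and Zaremsky \cite{BZ} attached to a faithful action of $G$ on a set $S$ a simple group $S\V_G$ of homeomorphisms of $\cC^S$.

\begin{athm}[Palmer--Wu; Theorem \ref{thm:twisted}]
\label{athm:twisted}
The group $S\V_G$ is acyclic for every faithful action of a group $G$ on a set $S$, countable or not.
\end{athm}

\subsection*{Strategy and outline.}

The proofs in \cite{PW} realise each group as the topological full group of a groupoid, compute the homology of the groupoid with results of Matui \cite{Matui12,Matui16}, and conclude by \cite[Corollary D]{Li}. Most of the difficulty lies in that last result, whose proof goes through K-theory spectra and their infinite loop spaces. We work with the groups directly, using two observations.

The first concerns $\V$. A vertex of the Stein--Farley complex is a partition into parametrised copies of $\cC$, and an edge cuts one copy in half. Mark the point $000\cdots$ in each copy. A cut then keeps all of the old marked points and creates \emph{exactly one} new one. Remembering only the marked points thus maps the complex to a cube of subsets, on which a large, acyclic permutation group acts. For partitions with infinitely many pieces, this map is a bijection on orbits of cubes and a homology isomorphism on stabilisers. It follows that the subgroup of $\V$ compactly supported in a non-compact open set is acyclic. Such subgroups occur as point stabilisers for a highly transitive action of $\V$, and acyclicity of $\V$ follows.

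The second observation concerns labels. The group $\V(G)$ acts on tuples of locally constant functions $\cC\to G$. The stabilisers are finite powers of $\V$, and the orbits form the space of non-empty finite subsets of $BG$, which is acyclic for a formal reason. This gives Theorem \ref{athm:labelled}. The same argument, applied twice, gives Theorem \ref{athm:twisted}.

In \S\ref{section:tools} we collect the homological lemmas, including the general form of the second observation (Proposition \ref{prop:cocycle}). We treat $\V$ in \S\ref{subsection:V}, the groups $\V(G)$ in \S\ref{subsection:labelled} and the groups $S\V_G$ in \S\ref{subsection:twisted}.

\subsection*{Attribution.}

The two observations above are, as far as we know, new. The ingredients are not, although we include their proofs. The cube complex comes from Stein \cite{Stein}, Brown \cite{Brown92} and Farley \cite{Farley}, and Brown's rational calculation is the closest precursor of \S\ref{subsection:V}. Lemma \ref{lem:CSym} is the repetition argument of \cite{Mather,HM}. Lemma \ref{lem:Ran} is a simplicial form of the contractibility of the Ran space \cite{CN}, with the proof of Beilinson and Drinfeld \cite[\S 3.4]{BD}. An action of $\V$ on tuples of points was used in bounded cohomology by Andritsch \cite{Andritsch}. The plan of \S\ref{subsection:twisted}, which singles out one coordinate and adds $G$ last, mirrors the groupoid calculation in \cite{PW}.

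\section{Homological preliminaries}
\label{section:tools}

Homology has integer coefficients unless others are shown. We use without comment that it commutes with directed unions, that conjugate homomorphisms induce the same map, and that the projection $\Gamma\times\Gamma'\to\Gamma$ is a homology isomorphism when $\Gamma'$ is acyclic.

We also need the following consequence of the K\"unneth formula. Let $n\geq 1$ and let $Y_1,Y_2$ be connected based spaces whose homology vanishes in degrees $0<i<n$. Then $H_n(Y_1\times Y_2)=H_n(Y_1)\oplus H_n(Y_2)$. Hence, for any maps $f_i\colon Y\to Y_i$ and $\mu\colon Y_1\times Y_2\to Y'$,
\begin{equation}
\label{eq:additive}
\mu(f_1,f_2)_* = \mu(f_1,\ast)_* + \mu(\ast,f_2)_* \qquad\text{on } H_n(Y).
\end{equation}

\subsection{Group actions.}

If $\Gamma$ acts on an acyclic CW-complex, permuting its cells, there is a natural spectral sequence \cite[\S VII.7]{Brown82}
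\begin{equation}
\label{eq:ss}
E^1_{p,q}=\bigoplus_{\sigma} H_q(\Gamma_\sigma;\bZ_\sigma)\ \Longrightarrow\ H_{p+q}(\Gamma).
\end{equation}
Here $\sigma$ runs over representatives of the orbits of $p$-cells, $\Gamma_\sigma$ is the setwise stabiliser of $\sigma$ and $\bZ_\sigma$ is its orientation module. We use it in two ways.

\begin{lem}
\label{lem:compare}
Let $\Gamma$ and $\Lambda$ act on acyclic CW-complexes $\cX$ and $\cQ$, permuting the cells. Let $\rho\colon\Gamma\to\Lambda$ be a homomorphism and $f\colon\cX\to\cQ$ a $\rho$-equivariant map taking each cell homeomorphically onto a cell. Suppose that $f$ induces a bijection on orbits of cells, and that $H_*(\Gamma_\sigma;\bZ_\sigma)\to H_*(\Lambda_{f\sigma};\bZ_{f\sigma})$ is an isomorphism for every cell $\sigma$. Then $\rho$ is a homology isomorphism.
\end{lem}
\begin{proof}
The induced map of spectral sequences \eqref{eq:ss} is an isomorphism on $E^1$.
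\end{proof}

For a non-empty set $\Omega$, let $E\Omega$ be the contractible simplicial set whose $p$-simplices are the tuples in $\Omega^{p+1}$. Faces delete an entry and degeneracies repeat one.

\begin{lem}
\label{lem:tuples}
If $\Gamma$ acts on $\Omega$ and the stabiliser of every tuple in $\Omega^{p+1}$, $p\geq 0$, is acyclic, then $H_*(\Gamma)\cong H_*(\Gamma\backslash E\Omega)$.
\end{lem}
\begin{proof}
Apply \eqref{eq:ss} to the complex with one $p$-cell for each tuple in $\Omega^{p+1}$. The orientation modules are trivial, so $E^1$ is concentrated in the row $q=0$, where it is the chain complex of $\Gamma\backslash E\Omega$.
\end{proof}

\subsection{Permutation groups.}

Write $\FSym(\Omega)$ and $\CSym(\Omega)$ for the subgroups of $\Sym(\Omega)$ consisting of the permutations of finite support and of countable support, respectively.

\begin{lem}
\label{lem:FSym}
If $P'\subseteq P$ are infinite sets, then $\FSym(P')\to\FSym(P)$ is a homology isomorphism.
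\end{lem}
\begin{proof}
For each finite $F\subset P$, some $g\in\FSym(P)$ carries $F$ into $P'$ and fixes $F\cap P'$ pointwise. Every homology class of $\FSym(P)$ comes from some $\Sym(F)$, so conjugation by $g$ proves surjectivity. If $F'\subset P'$ is finite and a class of $\Sym(F')$ dies in $\FSym(P)$, then it dies in $\Sym(F)$ for some finite $F\supseteq F'$. Conjugating by $g$, we see that it dies in $\Sym(gF)\subset\FSym(P')$.
\end{proof}

\begin{lem}
\label{lem:CSym}
If $\Omega$ is uncountable, then $\CSym(\Omega)$ is acyclic.
\end{lem}
\begin{proof}
We show that $H_n$ vanishes by induction on $n\geq 1$, for all uncountable $\Omega$ at once. Every class is in the image of the inclusion $\iota\colon\Sym(D)\to\CSym(\Omega)$ for some countable $D\subset\Omega$. Embed $D\times\bZ$ in $\Omega$ so that $D\times\{0\}=D$. Let $\delta_k\colon\Sym(D)\to\CSym(\Omega)$ be the diagonal action on the sets $D\times\{j\}$ with $j\geq k$. Partition $\Omega$ into two uncountable sets $\Omega_1\supset D$ and $\Omega_2\supset D\times\{1,2,\ldots\}$. Then $\delta_0$ factors through $\CSym(\Omega_1)\times\CSym(\Omega_2)$ with components $\iota$ and $\delta_1$, so \eqref{eq:additive} gives $(\delta_0)_*=\iota_*+(\delta_1)_*$ on $H_n$. The shift of $D\times\bZ$ conjugates $\delta_0$ to $\delta_1$, and therefore $\iota_*=0$ on $H_n$.
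\end{proof}

\subsection{Finite subsets and cocycles.}

For a simplicial set $Y$, let $\Ran(Y)$ be the simplicial set whose $p$-simplices are the non-empty finite subsets of $Y_p$. Faces and degeneracies are given by taking images.

\begin{lem}
\label{lem:Ran}
If $Y$ has a single vertex, then $\Ran(Y)$ is acyclic.
\end{lem}
\begin{proof}
Write $\ast$ for the vertex and its degeneracies, and let $a$ be the self-map $A\mapsto A\cup\{\ast\}$ of $\Ran(Y)$. Having one vertex, $\Ran(Y)$ is connected. Suppose that $n\geq 1$ and that its homology vanishes in degrees $0<i<n$. Since $A=A\cup A$, formula \eqref{eq:additive} for $\mu=\cup$ gives $\mathrm{id}=2a_*$ on $H_n$. Composing with $a_*$ and using $a\circ a=a$, we get $a_*=2a_*$. So $a_*=0$, and hence $H_n=0$.
\end{proof}

Let $\Gamma$ act by homeomorphisms, not necessarily faithfully, on a non-empty compact space $X$. Let $L$ be a group and $C(X,L)$ the set of locally constant functions $X\to L$. A \emph{cocycle} is a map $c\colon\Gamma\to C(X,L)$ such that
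\[
c_{\gamma\delta}(x)=c_\gamma(\delta x)\,c_\delta(x).
\]
Its \emph{kernel} is the subgroup $K=\{\gamma\mid c_\gamma=1\}$, which need not be normal.

\begin{prop}
\label{prop:cocycle}
In this situation, suppose that:
\begin{itemize}
\item[(a)] the map $c\colon\Gamma\to C(X,L)$ is surjective;
\item[(b)] for each $m\geq 1$, the ordered partitions of $X$ into $m$ non-empty clopen sets form exactly one $K$-orbit, and their stabilisers in $K$ are isomorphic to $K^m$.
\end{itemize}
If $K$ is acyclic, then so is $\Gamma$.
\end{prop}
\begin{proof}
Let $\Gamma$ act on $\Omega=C(X,L)$ by $(\gamma\cdot f)(\gamma x)=c_\gamma(x)f(x)$. By (a), every $f$ can be moved to the constant function $1$. The stabiliser of $1$ is $K$, which acts on $\Omega$ by $k\cdot f=f\circ k^{-1}$.

Let $BL=L\backslash EL$, a simplicial set with one vertex. A tuple $(f_0,\ldots,f_p)\in\Omega^{p+1}$ determines a locally constant function
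\[
\theta\colon X\longrightarrow (BL)_p,\qquad x\longmapsto L\cdot(f_0(x),\ldots,f_p(x)).
\]
Acting by $\gamma$ replaces $\theta$ with $\theta\circ\gamma^{-1}$. Sending the tuple to the finite set $\theta(X)$ therefore defines a simplicial map
\begin{equation}
\label{eq:orbits}
\Gamma\backslash E\Omega\longrightarrow\Ran(BL).
\end{equation}
Each $\Gamma$-orbit contains a tuple with $f_0=1$, unique up to the action of $K$. Such tuples correspond bijectively and $K$-equivariantly to locally constant functions $\theta\colon X\to(BL)_p$. A function $\theta$ with a given image $A$ is the same as a partition of $X$ into non-empty clopen sets indexed by $A$. Thus (b) says that \eqref{eq:orbits} is an isomorphism and that the stabiliser of each tuple is isomorphic to a finite power of $K$. Now apply Lemmas \ref{lem:tuples} and \ref{lem:Ran}.
\end{proof}

\section{Acyclicity of Thompson-like groups}
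\label{section:proofs}

\subsection{Thompson's group}
\label{subsection:V}

We identify a finite binary word $w$ with the map $x\mapsto wx$ from $\cC$ onto the \emph{cylinder} $w\cC$. A homeomorphism between clopen subsets of $\cC$ is \emph{dyadic} if its domain can be cut into finitely many cylinders, on each of which it has the form $wx\mapsto w'x$. Dyadic homeomorphisms are closed under composition, inversion, restriction to clopen sets and finite disjoint unions. Those from $\cC$ to itself form the group $\V$.

\subsubsection*{Charts and bases.}

A \emph{chart} is a dyadic homeomorphism $e$ from $\cC$ onto a clopen subset of $\cC$. The composite $ew$ is then a word for all sufficiently long words $w$. The \emph{children} of $e$ are the charts $e0$ and $e1$. We note two facts.
\begin{itemize}
\item[(C1)] For each $m\geq 1$, every non-empty clopen set $Y$ is partitioned by the images of $m$ charts.
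\item[(C2)] If the images of $e_1,\ldots,e_m$ and the images of $e'_1,\ldots,e'_m$ partition the same set $Y$, then a unique $v\in\V$ is the identity outside $Y$ and satisfies $ve_i=e'_i$ for all $i$.
\end{itemize}
For (C1), observe that $\cC$ can be cut into any positive number of cylinders. Since $Y$ is a finite disjoint union of cylinders, it is the image of one chart, and we precompose this chart with $m$ words whose cylinders partition $\cC$. For (C2), glue the maps $e'_ie_i^{-1}$.

Fix an open, \emph{non-compact} set $U\subset\cC$. Let $\V_U$ be the group of those elements of $\V$ that are the identity outside some compact subset of $U$. Choose a set $b_0$ of words whose cylinders partition $U$; it is countably infinite.

\begin{defn}
A \emph{basis} is a set $b$ of charts whose images partition $U$ and which differs from $b_0$ in finitely many elements. Its \emph{index} is $\ind b=\lvert b\smallsetminus b_0\rvert-\lvert b_0\smallsetminus b\rvert$.
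\end{defn}

By (C1), we may replace any non-empty finite subset of $b_0$ by any positive number of charts, so every integer is the index of a basis. Call a bijection between two sets \emph{finitary} if it fixes all but finitely many elements. Two bases have the same index exactly when there is a finitary bijection between them.

A compact subset of $U$ meets the images of only finitely many charts of a basis $b$. So for $v\in\V_U$ the set $vb=\{ve\mid e\in b\}$ is a basis, and $e\mapsto ve$ is finitary. By (C2), this gives a bijection
\begin{equation}
\label{eq:finitary}
\{v\in\V_U\mid vb=b'\}\ \cong\ \{\text{finitary bijections } b\to b'\}
\end{equation}
for any bases $b$ and $b'$.

\subsubsection*{The Stein--Farley complex.}

For a finite subset $A$ of a basis $b$, let $b^A$ be the basis obtained by \emph{splitting} each element of $A$, that is, replacing it by its two children. Let $\cX$ be the cube complex with one cube $[0,1]^A$ for each such pair $(b,A)$. The faces of $(b,A)$ are the cubes $(b^{A'},A'')$, where $A'$ and $A''$ are disjoint subsets of $A$. The group $\V_U$ acts by $v(b,A)=(vb,vA)$.

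\begin{lem}
\label{lem:SF}
The complex $\cX$ is acyclic.
\end{lem}
\begin{proof}
For a basis $b$, let $D(b)=\{ew\mid e\in b,\ w\text{ a word}\}$. This is a forest of infinite binary trees with roots $b$, in which $ew$ has depth $\lvert w\rvert$. Say that a basis $d$ \emph{refines} $b$ if $D(d)\subseteq D(b)$, and let $\cX_b$ be the subcomplex formed by the cubes $(d,A)$ with $d$ refining $b$. These subcomplexes cover $\cX$.

First, $D(b)\smallsetminus D(b')$ is finite for any bases $b,b'$. Indeed, for each of the finitely many $e\in b\smallsetminus b'$, the image of $e$ is covered by finitely many cylinders $u\cC$ with $u$ a word in $D(b')$. For all long enough $w$, the chart $ew$ is a word having one of these $u$ as a prefix, so it lies in $D(b')$.

It follows that $d\mapsto D(d)$ is a bijection from the refinements of $b$ to the cofinite subsets of $D(b)$ that are closed under taking children. The inverse starts from $b$ and splits the finitely many missing elements in order of depth. In particular, $D(b)\cap D(b')=D(b'')$ for some basis $b''$, and then
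\begin{equation}
\label{eq:intersection}
\cX_b\cap\cX_{b'}=\cX_{b''}.
\end{equation}

The same bijection identifies $\cX_b$ with the complex of finitely supported functions $t\colon D(b)\to[0,1]$ such that $t(e)=1$ whenever $t(e0)>0$ or $t(e1)>0$. Here the cube $(d,A)$ consists of the functions equal to $1$ on $D(b)\smallsetminus D(d)$ and to $0$ on $D(d)\smallsetminus A$. Let $\cX_b^k$ be the subcomplex of functions vanishing at all depths $\geq k$. Then $\cX_b^0$ is a point, and scaling the coordinates of depth $k$ down to zero is a deformation retraction of $\cX_b^{k+1}$ onto $\cX_b^k$. So $\cX_b=\bigcup_k\cX_b^k$ is acyclic.

By \eqref{eq:intersection}, the Mayer--Vietoris sequence and induction on $r$, any union of $r\geq 1$ of the subcomplexes $\cX_b$ is acyclic. The complex $\cX$ is the directed union of these finite unions.
\end{proof}

\subsubsection*{A cube of subsets.}

For a subset $A$ of a basis, put
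\[
P(A)=\{e(000\cdots)\mid e\in A\}\qquad\text{and}\qquad R(A)=\{e(100\cdots)\mid e\in A\}.
\]
The charts of a basis are injective with disjoint images, so all the points listed are distinct. For a cube $(b,A)$ we have
\begin{equation}
\label{eq:key}
P(b^{A})=P(b)\sqcup R(A).
\end{equation}

Let $P_0=P(b_0)$. Let $\cQ$ be the cube complex whose vertices are the sets $P\subset\cC$ that differ from $P_0$ in finitely many points, with a cube $(P,R)\cong[0,1]^R$ for each finite $R\subset\cC\smallsetminus P$. The vertices of $(P,R)$ are the sets between $P$ and $P\cup R$. Any finitely many cubes lie in a single cube, so $\cQ$ is acyclic. We set $\ind P=\lvert P\smallsetminus P_0\rvert-\lvert P_0\smallsetminus P\rvert$.

Now forget the topology of $\cC$ and consider the group
\[
\Lambda=\{g\in\CSym(\cC)\mid g\text{ moves only finitely many points of }P_0\}.
\]
It acts on $\cQ$, preserving the index of vertices. It is the directed union of the groups $\CSym((\cC\smallsetminus P_0)\cup F)$ for finite $F\subset P_0$, so it is acyclic by Lemma \ref{lem:CSym}.

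The eventually zero sequences form a countable $\V$-invariant subset of $\cC$. For $v\in\V_U$, let $\rho(v)$ be the permutation of $\cC$ that agrees with $v$ on this subset and is the identity elsewhere. Since $v$ fixes almost all elements of $b_0$, this defines a homomorphism $\rho\colon\V_U\to\Lambda$. By \eqref{eq:key}, the rule
\[
f(b,A)=(P(b),R(A))
\]
is compatible with faces. It defines a $\rho$-equivariant map $f\colon\cX\to\cQ$ taking each cube isomorphically onto a cube.

\begin{prop}
\label{prop:VU}
The map $\rho$ is a homology isomorphism. Hence $\V_U$ is acyclic.
\end{prop}
\begin{proof}
We check the two hypotheses of Lemma \ref{lem:compare}.

\textbf{1.} \emph{Orbits.} By \eqref{eq:finitary}, the orbits of cubes $(b,A)$ of $\cX$ are classified by the two numbers $\ind b\in\bZ$ and $\lvert A\rvert\geq 0$, and all values occur. Likewise, the orbits of cubes $(P,R)$ of $\cQ$ are classified by $\ind P$ and $\lvert R\rvert$: these numbers are invariant, and two cubes for which they agree differ by a permutation of finite support. The map $f$ preserves both numbers, because $P(b)$ is obtained from $P_0$ by removing $\lvert b_0\smallsetminus b\rvert$ points and then adding $\lvert b\smallsetminus b_0\rvert$ points. So $f$ is a bijection on orbits.

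\textbf{2.} \emph{Stabilisers.} Let $(P,R)=f(b,A)$. By \eqref{eq:finitary} and the definition of $\Lambda$, the map of stabilisers has the form
\[
\FSym(b\smallsetminus A)\times\Sym(A)\longrightarrow\FSym(P)\times\CSym\bigl(\cC\smallsetminus(P\cup R)\bigr)\times\Sym(R).
\]
It commutes with the projections onto $\Sym(A)\cong\Sym(R)$, and both orientation modules are pulled back from the sign representation of this common quotient. By the Lyndon--Hochschild--Serre spectral sequence \cite[\S VII.6]{Brown82}, it is enough to show that the map of kernels
\[
\FSym(b\smallsetminus A)\longrightarrow\FSym(P)\times\CSym\bigl(\cC\smallsetminus(P\cup R)\bigr)
\]
is an isomorphism on integral homology. The projection from its target to $\FSym(P)\cong\FSym(b)$ is a homology isomorphism by Lemma \ref{lem:CSym}. The composite is the inclusion $\FSym(b\smallsetminus A)\to\FSym(b)$, which is a homology isomorphism by Lemma \ref{lem:FSym}, since $b$ is infinite.
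\end{proof}

\subsubsection*{From $\V_U$ to $\V$.}

It remains to find an action of $\V$ whose stabilisers are the groups just treated.

\begin{thm}[Szymik--Wahl]
\label{thm:V}
Thompson's group $\V$ is acyclic.
\end{thm}
\begin{proof}
Say that $z,z'\in\cC$ \emph{share a tail} if $z=wy$ and $z'=w'y$ for some words $w,w'$ and some $y\in\cC$. Let $\Omega$ be the equivalence class of a sequence that is not eventually periodic. It is infinite and $\V$-invariant.

If the map $wx\mapsto w'x$ fixes a point $wy\in\Omega$, then $w=w'$, since otherwise $wy=w'y$ would make $y$ periodic. So an element of $\V$ fixing a point of $\Omega$ is the identity near that point. The stabiliser of a tuple with set of entries $F$ is therefore $\V_{\cC\smallsetminus F}$. As $\cC\smallsetminus F$ is open and non-compact, this group is acyclic by Proposition \ref{prop:VU}. By Lemma \ref{lem:tuples}, we have $H_*(\V)\cong H_*(\V\backslash E\Omega)$.

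Given distinct points $z_1,\ldots,z_m$ and distinct points $z'_1,\ldots,z'_m$ of $\Omega$, write $z_i=w_iy_i$ and $z'_i=w'_iy_i$. Take the words so long that the cylinders $w_i\cC$ are disjoint and do not cover $\cC$, and likewise for the $w'_i\cC$. By (C1) and (C2), some $v\in\V$ satisfies $vw_i=w'_i$, and so $vz_i=z'_i$, for all $i$. Thus the orbit $[z_0,\ldots,z_p]$ of a tuple depends only on which of its entries are equal. Consequently
\[
h[z_0,\ldots,z_p]=[z,z_0,\ldots,z_p],\qquad\text{for any } z\in\Omega\smallsetminus\{z_0,\ldots,z_p\},
\]
is well defined on the augmented chain complex of $\V\backslash E\Omega$. It satisfies $\partial h+h\partial=\mathrm{id}$, so $\V\backslash E\Omega$ is acyclic.
\end{proof}

\begin{rem}
The binary alphabet is essential in \eqref{eq:key}. With $d$ letters, a splitting creates $d-1$ new marked points, so for $d\geq 3$ it does not give an edge of $\cQ$. This agrees with \cite{SW}, where the homology of the $d$-ary Higman--Thompson group is expressed through the mod $d-1$ Moore spectrum.
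\end{rem}

\subsection{Labelled Thompson groups}
\label{subsection:labelled}

An element of $\V(G)$ is a pair $(v,\lambda)$ with $v\in\V$ and $\lambda\in C(\cC,G)$, and the product is
\[
(v,\lambda)(v',\lambda')=\bigl(vv',(\lambda\circ v')\,\lambda'\bigr).
\]
In \cite{PW}, elements are written as tables that send words $w_i$ to words $w'_i$ with labels $g_i\in G$. Such a table corresponds to the pair given by $v(w_ix)=w'_ix$ and $\lambda(w_ix)=g_i$. Two tables give the same pair exactly when they have a common expansion.

\begin{thm}[Theorem \ref{athm:labelled}]
\label{thm:labelled}
The group $\V(G)$ is acyclic for every group $G$.
\end{thm}
\begin{proof}
Let $\V(G)$ act on $\cC$ through $\V$. Then $(v,\lambda)\mapsto\lambda$ is a surjective cocycle. Its kernel is $\V$, which is acyclic by Theorem \ref{thm:V}, so it remains to check condition (b) of Proposition \ref{prop:cocycle}. By (C1), ordered partitions of $\cC$ into $m$ non-empty clopen sets exist, and each consists of the images of some charts $e_1,\ldots,e_m$. By (C2), they form a single $\V$-orbit. Finally, $v\mapsto(e_i^{-1}ve_i)_i$ is an isomorphism from the stabiliser of such a partition to $\V^m$.
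\end{proof}

\subsection{Twisted Brin--Thompson groups}
\label{subsection:twisted}

Let $G$ act faithfully on $S$. We assume that $S$ is non-empty, since $S\V_G$ is otherwise trivial, and we put $X=\cC^S$.

Let $\varphi$ assign a word to each $s\in S$, with almost all of these words empty. Define $h_\varphi\colon X\to X$ by $h_\varphi(x)_s=\varphi(s)x_s$. Its image $B(\varphi)$ is called a \emph{brick}. By compactness, every clopen subset of $X$ is a finite disjoint union of bricks. For $g\in G$, define $\tau_g\colon X\to X$ by $\tau_g(x)_{gs}=x_s$.

Fix $s_0\in S$ and let $T=S\smallsetminus\{s_0\}$. The \emph{shape} of $B(\varphi)$ is the vector $\ell(\varphi)=(\lvert\varphi(t)\rvert)_{t\in T}\in\bigoplus_T\bZ$.

\begin{defn}
A homeomorphism between clopen subsets of $X$ is \emph{twisted dyadic} if its domain can be cut into finitely many bricks, on each of which it is a \emph{piece}
\[
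h_\psi\tau_gh_\varphi^{-1}\colon B(\varphi)\longrightarrow B(\psi).
\]
It is \emph{dyadic} if all pieces can be chosen with $g=1$, and \emph{balanced} if they can be chosen with $g=1$ and $\ell(\varphi)=\ell(\psi)$.
\end{defn}

The restriction of a piece to a smaller brick is a piece with the same $g$, and when $g=1$ it has the same difference $\ell(\psi)-\ell(\varphi)$. So each of the three classes is closed under composition, inversion, restriction to clopen sets and finite disjoint unions. The balanced, dyadic and twisted dyadic homeomorphisms of $X$ thus form groups
\[
K\ \subseteq\ S\V\ \subseteq\ S\V_G.
\]
The last two are, by definition, the Brin--Thompson group and the twisted Brin--Thompson group of \cite{BZ}. We show that these three groups are acyclic, from left to right.

\begin{lem}
\label{lem:K}
The group $K$ is a directed union of copies of $\V$, and hence is acyclic.
\end{lem}
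\begin{proof}
For a shape $\ell$, let $K_\ell$ consist of the elements of $K$ that can be described using only bricks of shape $\ell$. Subdividing bricks shows that $K_\ell\subseteq K_{\ell'}$ when $\ell\leq\ell'$ coordinatewise, and that every element of $K$ lies in some $K_\ell$.

Define a homeomorphism $X\to\cC\times\cC^T$ by removing the first $\ell_t$ digits from each coordinate $t\in T$ and placing these finitely many digits, in a fixed order, at the front of the coordinate $s_0$. The bricks of shape $\ell$ become the sets $w\cC\times\cC^T$ with $\lvert w\rvert\geq\sum_t\ell_t$, and the maps $h_\psi h_\varphi^{-1}$ between them become $(wx,y)\mapsto(w'x,y)$. So $K_\ell$ becomes $\V\times\{\mathrm{id}\}$. Now use Theorem \ref{thm:V}.
\end{proof}

\begin{lem}
\label{lem:balanced}
There is a balanced homeomorphism between any two non-empty clopen subsets of $X$.
\end{lem}
\begin{proof}
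Cut both sets into bricks, all of one shape. Halving a brick in the coordinate $s_0$ preserves the shape and increases the number of bricks by one. We may therefore arrange that both sets have the same number of bricks, and match these by maps $h_\psi h_\varphi^{-1}$.
\end{proof}

\begin{thm}[Theorem \ref{athm:twisted}]
\label{thm:twisted}
The groups $S\V$ and $S\V_G$ are acyclic.
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:cocycle} to two cocycles in turn.
\begin{itemize}
\item If a dyadic homeomorphism $\gamma$ equals $h_\psi h_\varphi^{-1}$ near $x$, put $c_\gamma(x)=\ell(\psi)-\ell(\varphi)$. This vector records the factors by which $\gamma$ scales the standard metric of $\cC$ in the coordinates $t\in T$ near $x$. So it is well defined and additive under composition. We obtain a cocycle on $S\V$ with values in $L=\bigoplus_T\bZ$ and kernel $K$.
\item If a twisted dyadic homeomorphism $\gamma$ equals $h_\psi\tau_gh_\varphi^{-1}$ near $x$, put $c_\gamma(x)=g$; this is the germinal twist of \cite{BZ}. Near $x$, changing only the coordinate $s$ of the input changes exactly the coordinate $gs$ of the output. As the action is faithful, $g$ is well defined and multiplicative under composition. We obtain a cocycle on $S\V_G$ with values in $L=G$ and kernel $S\V$.
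\end{itemize}
By Lemma \ref{lem:K}, it suffices to verify (a) and (b) for both cocycles, which we do simultaneously. Note that both are trivial on balanced homeomorphisms.

(a) Each $g\in L$ is the constant value of $c$ on some piece $B\to B'$. In the first case we take $h_\psi h_\varphi^{-1}$ with words of suitable lengths, and in the second we take $\tau_g$. Let $f\in C(X,L)$. For each value $g$ of $f$, use Lemma \ref{lem:balanced} to form a composite
\[
f^{-1}(g)\longrightarrow B\longrightarrow B'\longrightarrow f^{-1}(g)
\]
whose outer maps are balanced. The union $\gamma$ of these finitely many composites satisfies $c_\gamma=f$.

(b) Ordered partitions into $m$ non-empty clopen sets exist for each $m$. Given two of them, $(Y_i)$ and $(Y'_i)$, Lemma \ref{lem:balanced} provides balanced homeomorphisms $e_i\colon X\to Y_i$ and $e'_i\colon X\to Y'_i$. The maps $e'_ie_i^{-1}$ glue to an element of $K$ carrying the first partition to the second. The rule $\gamma\mapsto(e_i^{-1}\gamma e_i)_i$ identifies the stabiliser of $(Y_i)$ in $K$ with $K^m$, and its stabiliser in $S\V$ with $(S\V)^m$.
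\end{proof}

\end{document}
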